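\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\V}{\widehat{V}}
\allowdisplaybreaks

\begin{document}

\title[The recursion for super volumes]{A short proof of the recursion for super Weil-Petersson volumes with Ramond points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Super Weil-Petersson volumes with Neveu-Schwarz boundaries and any number of Ramond points satisfy the Stanford-Witten recursion. This is due to Norbury for the disk, and to Alexandrov and Norbury in general. We give a simpler proof. In genus zero it amounts to differentiating the square of one generating series twice. The same calculation works in every genus once the KdV equations are known. We obtain these from the Witten-Kontsevich theorem by a short argument on moduli spaces of weighted pointed curves, which takes the place of Teleman's classification of semisimple field theories.
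\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space of spin curves carries a vector bundle $E$ of odd moduli, and the hyperbolic metric on each curve determines an Euler form $e(E^\vee)$. On the component with genus $g$, $n$ Neveu-Schwarz points and $m$ Ramond points, Norbury \cite{NorSup} studied the measure
\[2^{g-1+n+\frac m2}\,e(E^\vee)\exp\omega(L_1,\dots,L_n,0^m),\]
where $\omega(\cdot)$ is Mirzakhani's deformation of the Weil-Petersson form. Its total mass is the super volume $\V^{(m)}_{g,n}(L_1,\dots,L_n)$. The Euler form and the symplectic form extend over the stable curves, where their classes are known \cite{NorEnu,Wol,MirWei}. Hence
\begin{equation}\label{vol}
\V^{(m)}_{g,n}(L_1,\dots,L_n)=\int_{\Mb_{g,n+m}}\Omega_{g,n|m}\exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big)
\end{equation}
for a class $\Omega_{g,n|m}$ recalled in Section~\ref{sec:spin}. The earlier proofs of the recursion start from \eqref{vol}, and \cite{ANo} adopts it as the definition. We also take it as our starting point. The volume is zero by convention when $2g-2+n+m\leq0$. Put
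\[\V^{WP}_{g,n}(s,L_1,\dots,L_n)=\sum_{m\geq0}\frac{s^m}{m!}\V^{(m)}_{g,n}(L_1,\dots,L_n),\]
and introduce the kernels
\begin{align*}
D(x,y,z)&=\frac1{4\pi}\left(\frac1{\cosh\frac{x-y-z}4}-\frac1{\cosh\frac{x+y+z}4}\right),\\
R(x,y,z)&=\tfrac12\big(D(x+y,z,0)+D(x-y,z,0)\big).
\end{align*}
The main theorem of \cite{NorSup} concerns the disk function, $(g,n)=(0,1)$.

\begin{theorem}\label{disk}
The disk function satisfies, and is uniquely determined by,
\[\V^{WP}_{0,1}(s,L)=\frac{s^2}2+\frac1{2L}\int_0^\infty\!\!\int_0^\infty xyD(L,x,y)\V^{WP}_{0,1}(s,x)\V^{WP}_{0,1}(s,y)\,dx\,dy.\]
\end{theorem}

This is a special case of the next theorem, which was proven modulo $s^4$ in \cite{NorSup} and to all orders in \cite{ANo}. At $s=0$ it is the analogue of Mirzakhani's recursion \cite{MirSim} found by Stanford and Witten \cite{SWi} and proven in \cite{NorEnu}.

\begin{theorem}\label{all}
For $g\geq0$, $n\geq1$ and $K=\{2,\dots,n\}$, to all orders in $s$,
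\begin{align}\label{rec}
L_1\V^{WP}_{g,n}(s,L_1,L_K)={}&\frac12\int_0^\infty\!\!\int_0^\infty xyD(L_1,x,y)P_{g,n+1}(x,y,L_K)\,dx\,dy\\
&+\sum_{j\in K}\int_0^\infty xR(L_1,L_j,x)\V^{WP}_{g,n-1}(s,x,L_{K\setminus\{j\}})\,dx\nonumber\\
&+\delta_{n1}\Big(\frac{s^2}2\delta_{g0}+\frac18\delta_{g1}\Big)L_1,\nonumber
\end{align}
where
\[P_{g,n+1}=\V^{WP}_{g-1,n+1}(s,x,y,L_K)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}\V^{WP}_{g_1,|I|+1}(s,x,L_I)\V^{WP}_{g_2,|J|+1}(s,y,L_J).\]
These relations determine the volumes uniquely.
\end{theorem}

Uniqueness is immediate in both theorems. In the coefficient of $s^m$, each non-zero term on the right involves only volumes with a smaller value of $2g-2+n+m$. The content is that the volumes satisfy the relations.

The proof of Theorem~\ref{disk} in \cite{NorSup} evaluates the leading coefficients of the volumes and recognises Catalan numbers. It reaches the other coefficients by a translation of variables and an argument from \cite{NorEnu} phrased in terms of topological recursion. Our proof, in Section~\ref{sec:vir}, evaluates no intersection number beyond $\Mb_{0,3}$. It uses the gluing and forgetful properties of $\Omega$ and the boundary expression for $\psi_1$ in genus zero, and it gives all $n$ at once.

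In higher genus, both \cite{NorSup} and \cite{ANo} depend on the following formula of Chidambaram, Garcia-Failde and Giacchetto \cite{CGG}, which settled a conjecture of Kazarian and Norbury \cite{KNo}. Here $\pi^{(m)}$ forgets the Ramond points.

\begin{theorem}\label{kappa}
Define $a_j\in\bq$ by $\exp(-\sum_{j\geq1}a_jx^j)=\sum_{k\geq0}(-1)^k(2k+1)!!\,x^k$. For $n\geq1$ and $2g-2+n>0$,
\[\sum_{m\geq0}\frac1{m!}\pi^{(m)}_*\Omega_{g,n|m}=\exp\Big(\sum_{j\geq1}a_j\kappa_j\Big)\in H^*(\Mb_{g,n},\bq).\]
\end{theorem}

The proof in \cite{CGG} applies Teleman's classification \cite{Tel}, which rests on Harer stability and the Madsen-Weiss theorem. Theorem~\ref{all} is then obtained in \cite{ANo} by identifying a partition function with the generalised Br\'ezin-Gross-Witten tau function, whose Virasoro constraints are known \cite{Ale}. See \cite{NorSpi} for a survey, and \cite{Joh} for a derivation of \eqref{rec} from a spectral curve.

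We use none of these results. The main new step is Proposition~\ref{unit}: a rank one field theory which is trivial in genus zero is compatible with forgetting points. This is a special case of Teleman's theory, but it has a direct proof that needs no knowledge of stable cohomology. Theorem~\ref{kappa} follows in a few lines, and the Witten-Kontsevich theorem then allows the genus zero calculation to be repeated in all genera.

Several ideas are borrowed. The proof of Proposition~\ref{unit} is modelled on the contractibility of the Ran space \cite{BDr} and on the modified diagonals of \cite{GSc}, and it restricts classes to the boundary in the manner of Arbarello and Cornalba \cite{ACo}. Deducing Virasoro constraints from the KdV equations and one initial constraint goes back to \cite{DVV,FKN}. The translation in Lemma~\ref{dil} is that of \cite{MZo,NorSup}, and the action of the kernels on polynomials is computed in \cite{SWi,NorEnu}. The comparison of $\psi$ classes in Proposition~\ref{kdv} is due to Kontsevich and Manin \cite{KMa}. It appears for the present classes in \cite{ANo}, and it expresses the Galilean symmetry of KdV \cite{XYa}.

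\section{Moduli space of stable spin curves}\label{sec:spin}

\subsection{Spin classes}
Cohomology is taken with rational coefficients, and a class in $H^{2d}$ is said to have degree $d$. A stable spin curve is a stable twisted curve $\cc$, with isotropy $\bz_2$ at its marked points and nodes, together with a square root $\theta$ of $\omega_\cc^{\log}$. A marked point or node is Neveu-Schwarz if its isotropy group acts non-trivially on $\theta$, and Ramond otherwise. We record the types of the markings by $\sigma\in\{0,1\}^n$, with $1$ for Neveu-Schwarz.

The moduli stack $\Mb^{\rm spin}_{g,\sigma}$ is empty if the number of Ramond markings is odd. Otherwise its map $p$ to $\Mb_{g,n}$ is finite of degree $2^{2g-1}$. The spaces $H^1(\cc,\theta^\vee)$ form a bundle $E$ of rank $r=2g-2+\frac12(n+|\sigma|)$. Set
\[\Omega_g^\sigma=2^{1-g+r}p_*c_r(E^\vee),\qquad\Omega_{g,n|m}=\Omega_g^{(1^n,0^m)}.\]
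Thus $\Omega_{g,n|m}$ has degree $2g-2+n+\frac m2$, and $\Omega_{0,1|2}=1$.

Let $\phi_{\rm irr}$ and $\phi_{h,I}$ be the gluing maps, from $\Mb_{g-1,n+2}$ and $\Mb_{h,|I|+1}\times\Mb_{g-h,|I^c|+1}$ to $\Mb_{g,n}$. Write $D_I$ for the image of $\phi_{0,I}$, and $\pi$ for a map forgetting one point. We need only two standard properties of the spin classes \cite{NorNew}, \cite[\S2]{CGG}:
\begin{gather}
\phi_{\rm irr}^*\Omega_g^\sigma=\Omega_{g-1}^{(\sigma,1,1)},\qquad
\phi_{h,I}^*\Omega_g^\sigma=\Omega_h^{(\sigma_I,1)}\otimes\Omega_{g-h}^{(\sigma_{I^c},1)},\label{glue}\\
\Omega_g^{(\sigma,1)}=\psi_{n+1}\,\pi^*\Omega_g^\sigma.\label{forget}
\end{gather}

Both come from short exact sequences, which we recall. Normalising a node $x$ gives $0\to H^0(\theta^\vee|_x)\to E\to\widetilde E\to0$, where $\widetilde E$ is the bundle of the normalised curve. At a Ramond node the first term is a line bundle with trivial square, so $c_r(E)=0$. At a Neveu-Schwarz node it vanishes, and a comparison of the degrees of $p$ produces a factor $2$ which is absorbed by $2^{1-g}$. This gives \eqref{glue}. Taking the polar coefficient of a $3/2$-differential at the last point gives $0\to\pi^*E^\vee\to E^\vee\to N\to0$ with $2c_1(N)=\psi_{n+1}$. This gives \eqref{forget}.

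\subsection{The free energy}
Define
\[F^u=\sum_{2g-2+n+m>0}\frac{\hbar^gs^m}{n!\,m!}\sum_{k_1,\dots,k_n}\int_{\Mb_{g,n+m}}\Omega_{g,n|m}\,e^{u\kappa_1}\prod_{i=1}^n\psi_i^{k_i}t_{k_i},\qquad F=F^0.\]
A term containing $u^l$ vanishes unless
\begin{equation}\label{dim}
l+\textstyle\sum_i k_i=g-1+\frac m2.
\end{equation}
So the coefficient of $\hbar^gs^m$ is a polynomial in $u,t_1,t_2,\dots$ over $\bq[[t_0]]$, and the operations below make sense order by order in $\hbar$ and $s$. We write $\partial_k=\partial/\partial t_k$ and $f'=\partial_0f$, and put
\[q_k=\delta_{k0}-t_k,\qquad\cd=\sum_{k\geq0}(2k+1)q_k\partial_k,\qquad c=\int_{\Mb_{1,1}}\Omega_{1,1|0}.\]
The value $c=\frac18$ is obtained in Section~\ref{sec:kappa}. It plays no role in genus zero.

\begin{lemma}\label{dil}
{\rm(i)} The substitution $t_k\mapsto t_k-(-u)^k/k!$, for $k\geq1$, takes $F$ to $F^u$.

{\rm(ii)} $\cd F=\frac12s^2+c\hbar$.
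\end{lemma}

\begin{proof}
Let $\pi$ forget an additional Neveu-Schwarz point $\bullet$. Recall that $\kappa_1=\pi^*\kappa_1+\psi_\bullet$ and $\psi_\bullet\psi_i=\psi_\bullet\pi^*\psi_i$. For a monomial $\Psi$ in $\psi_1,\dots,\psi_n$, \eqref{forget} gives
\[\int\Omega_{g,n+1|m}\,e^{u(\kappa_1-\psi_\bullet)}\psi_\bullet^j\,\Psi=\int\Omega_{g,n|m}\,e^{u\kappa_1}\kappa_j\,\Psi.\]
The point cannot be forgotten on $\Mb_{0,3}$ or $\Mb_{1,1}$, and these spaces contribute only $(\frac12s^2+c\hbar)t_0$ to $F^u$.

Taking $j=1$ gives $\partial_uF^u=\sum_{k\geq1}\frac{(-u)^{k-1}}{(k-1)!}\partial_kF^u$. This equation determines $F^u$ from $F$, and the substitution solves it. For (ii) take $j=0$ and $u=0$. By \eqref{dim}, $\kappa_0=2g-2+n+m$ equals $\sum(2k_i+1)$ on every non-zero term.
\end{proof}

Say that a series $f$ has \emph{weight} $w$ if $\cd f=wf$. Weights add under products, and $q_k$ has weight $-(2k+1)$. Since $[\cd,\partial_k]=(2k+1)\partial_k$, the operator $\partial_k$ raises weight by $2k+1$. By Lemma~\ref{dil}(ii), $\partial_kF$ has weight $2k+1$.

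\begin{lemma}\label{weight}
A series of positive weight which is killed by a power of $\partial_0$ is zero.
\end{lemma}

\begin{proof}
As $\partial_0$ raises weight, we may assume $f'=0$. Then $\cd f=-\sum(2k+1)t_k\partial_kf$, and this operator multiplies each monomial by a non-positive integer.
\end{proof}

\section{Virasoro structure}\label{sec:vir}

With $(-1)!!=1$, define
\[\nabla=\sum_{k\geq0}\frac{(2k+1)!!}{z^{2k+2}}\partial_k,\qquad
Y=\sum_{k\geq0}\frac{q_kz^{2k}}{(2k-1)!!}-\nabla F,\qquad
T=Y^2+\hbar\nabla\nabla F.\]
Each coefficient of $\hbar^gs^m$ in these series has only finitely many negative powers of $z$. Write $T=\sum_{j\in\bz}T_jz^{-2j}$. For $k\geq0$,
\begin{equation}\label{T}
\begin{split}
T_{k+1}={}&-2\sum_{i\geq0}\frac{(2k+2i+1)!!}{(2i-1)!!}\,q_i\,\partial_{k+i}F\\
&+\sum_{a+b=k-1}(2a+1)!!(2b+1)!!\,(\partial_aF\,\partial_bF+\hbar\,\partial_a\partial_bF).
\end{split}
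\end{equation}
In particular $T_{k+1}$ has weight $2k$, and $T_1=-2\cd F=-s^2-2c\hbar$ is independent of the $t_i$.

\subsection{The kernels}
The recursion says that $T$ has no other negative powers of $z$.

\begin{proposition}\label{equiv}
If $c=\frac18$ and $T_j=0$ for all $j\geq2$, then \eqref{rec} holds. If $T_j=0$ modulo $\hbar$ for all $j\geq2$, then \eqref{rec} holds for $g=0$.
\end{proposition}

\begin{proof}
The even function $\varrho(t)=1/(4\pi\cosh\frac t4)$ satisfies $\int_\br\varrho(t)e^{zt}dt=1/\cos2\pi z$ for small $z$. Hence, for an odd polynomial $f$,
\[\int_0^\infty D(L_1,t,0)f(t)\,dt=\int_\br\varrho(L_1-t)f(t)\,dt=\mathsf C^{-1}f(L_1),\]
where $\mathsf C=\cos(2\pi\,\partial/\partial L_1)$ is invertible on polynomials. Let $e_k(L)=L^{2k+1}/(2k+1)!$ and $u=2\pi^2$. We have $D(L_1,x,y)=D(L_1,x+y,0)$, and the convolution of $e_a$ with $e_b$ is $e_{a+b+1}$. Therefore
\begin{align*}
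\mathsf C\,e_a(L_1)&=\sum_{k+i=a}\frac{e_k(L_1)}{(2i-1)!!}\,\frac{(-u)^i}{i!},\\
\mathsf C\int_0^\infty R(L_1,L_j,x)e_a(x)\,dx&=\sum_{k+i=a}\frac{e_k(L_1)}{(2i-1)!!}\,\frac{L_j^{2i}}{2^ii!},\\
\mathsf C\int_0^\infty\!\!\int_0^\infty D(L_1,x,y)e_a(x)e_b(y)\,dx\,dy&=e_{a+b+1}(L_1).
\end{align*}
By \eqref{vol}, $L_1\V^{WP}_{g,n}$ is the coefficient of $\hbar^g$ in
\[\sum_{k_1,\dots,k_n}\partial_{k_1}\cdots\partial_{k_n}F^u\big|_{t=0}\;(2k_1+1)!!\,e_{k_1}(L_1)\prod_{j\in K}\frac{L_j^{2k_j}}{2^{k_j}k_j!}.\]
Apply $\mathsf C$ to \eqref{rec} and take the coefficient of $e_k(L_1)\prod_{j\in K}L_j^{2k_j}/(2^{k_j}k_j!)$. The result is the coefficient of $\hbar^g$ in the derivative $\partial_{k_2}\cdots\partial_{k_n}|_{t=0}$ of the equation
\begin{multline*}
\sum_{i\geq0}\frac{(2k+2i+1)!!}{(2i-1)!!}\Big(\frac{(-u)^i}{i!}-t_i\Big)\partial_{k+i}F^u\\
=\frac12\sum_{a+b=k-1}(2a+1)!!(2b+1)!!\,(\partial_aF^u\partial_bF^u+\hbar\,\partial_a\partial_bF^u)+\delta_{k0}\Big(\frac{s^2}2+\frac\hbar8\Big).
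\end{multline*}
Here the terms with $t_i$ account for the kernel $R$. By \eqref{T}, this equation is the image of $T_{k+1}=-\delta_{k0}(s^2+\frac\hbar4)$ under the substitution of Lemma~\ref{dil}(i).
\end{proof}

\subsection{The disk function}
Put
\[U=F'',\qquad Q=-Y'=1+\nabla F'.\]

\begin{proof}[Proof of Theorem~\ref{disk}]
Set $\hbar=0$, so that $T=Y^2$. In genus zero, $\psi_1$ is the sum of the boundary divisors which separate the first marked point from the second and third. Together with \eqref{glue} this gives $\partial_kF''=\partial_{k-1}F'\cdot U'$ for $k\geq1$. It follows by induction that
\begin{equation}\label{twopt}
\partial_kF'=\frac{U^{k+1}}{(k+1)!}\qquad(\hbar=0),
\end{equation}
since the difference of the two sides has weight $2k+2$ and is killed by $\partial_0$. Thus $Q=(1-2U/z^2)^{-1/2}$.

Now $T'=-2YQ$, so $(T'/Q)'=2Q$. Multiplying by $z^2/Q$ turns this into
\[(z^2-2U)T''-U'T'=2z^2.\]
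For $j\geq1$ the coefficient of $z^{-2j}$ reads
\[T_{j+1}''=2UT_j''+U'T_j'.\]
If $T_j'=0$ then $T_{j+1}''=0$, and so $T_{j+1}=0$ by Lemma~\ref{weight}. Since $T_1'=0$, we get $T_j=0$ for every $j\geq2$. Proposition~\ref{equiv} gives \eqref{rec} for $g=0$ and all $n$, and the case $n=1$ is the theorem.
\end{proof}

\section{Kappa classes}\label{sec:kappa}

Consider symmetric classes $B_{g,n}\in H^{\rm even}(\Mb_{g,n})$, given for $n\geq1$ and $2g-2+n>0$. Call the collection \emph{multiplicative} if
\[\phi_{\rm irr}^*B_{g,n}=B_{g-1,n+2},\qquad\phi_{h,I}^*B_{g,n}=B_{h,|I|+1}\otimes B_{g-h,|I^c|+1}.\]
This is a rank one cohomological field theory with no unit axiom. The exponential of any linear combination of $\kappa_1,\kappa_2,\dots$ is multiplicative, and so is a product of multiplicative collections.

\subsection{Forgetting a point}
We use two classical facts.

The first concerns Hassett's smooth proper stacks of weighted pointed curves \cite[Theorem~2.1, Proposition~4.5, Remark~4.6]{Has}. Suppose the weights are lowered across a single wall, at which the total weight of a set $I$ of points drops to $1$. If $|I|=2$ the reduction morphism is an isomorphism. Otherwise it is a blow-up. Its exceptional divisor $Z\times\bp^{|I|-2}\to Z$ parametrises curves on which the points of $I$ lie on a rational tail, and the second factor is the moduli space of the tail. By the formula for the cohomology of a blow-up, a class descends if its restriction to this divisor is pulled back from $Z$.

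The second is due to Deligne \cite[Proposition~8.2.7]{Del}. Let $X$ and $W$ be smooth and proper, and let $W\to X$ have image $\partial$. Then a class on $X$ which pulls back to zero on $W$ restricts to zero on $\partial$. The proof uses only purity, so it applies to orbifolds with rational coefficients, as in \cite{ACo}.

\begin{proposition}\label{unit}
If $B$ is multiplicative and $B_{0,n}=1$ for all $n$, then $B_{g,n+1}=\pi^*B_{g,n}$ for all $n\geq1$ with $2g-2+n>0$.
\end{proposition}

\begin{proof}
Let $g\geq1$ and assume the result in lower genus. Label the points of $\Mb_{g,1+N}$ by $x_0,\dots,x_N$. For $S\subset\{1,\dots,N\}$, let $\beta_S$ be the pullback of $B_{g,1+|S|}$ under the map which keeps only $x_0$ and the $x_i$ with $i\in S$. Put
\[\Delta_N=\sum_S(-1)^{|S|}\beta_S\in H^*(\Mb_{g,1+N}).\]
It is enough to prove that $\Delta_N=0$ for all $N\geq1$. Indeed, induction on $N$ then shows that $B_{g,1+N}$ is the pullback of $B_{g,1}$.

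\smallskip
\emph{Restriction to the boundary.} There are three kinds of boundary divisor.

(a) The node is non-separating, or both sides have positive genus. By the result in lower genus, $\beta_S$ restricts to the pullback of $B_{g-1,3}$ or of $B_{h,2}\otimes B_{g-h,1}$. This is independent of $S$, so $\Delta_N$ restricts to zero.

(b) The divisor is $D_{\{0\}\cup I}$ with $I\neq\emptyset$. Since $B=1$ in genus zero, the restriction of $\beta_S$ depends only on $S\setminus I$. Again $\Delta_N$ restricts to zero.

(c) The divisor is $D_I$ with $0\notin I$. Its genus $g$ factor is $\Mb_{g,1+M}$, where $M=N-|I|+1$ and the node is labelled $\bullet$. On this factor $\beta_S$ becomes $\beta_S$ if $S\cap I=\emptyset$, and $\beta_{(S\setminus I)\cup\{\bullet\}}$ otherwise. On the rational factor it is $1$. The signs of the non-empty subsets of $I$ add up to $-1$, so
\begin{equation}\label{tail}
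\Delta_N|_{D_I}=1\otimes\Delta_M.
\end{equation}

\smallskip
\emph{Letting the points collide.} Give $x_0$ weight $1$, and give $x_i$ weight $\lambda w_i$ for generic $w_i\in(\frac12,1]$. At $\lambda=1$ the moduli space is $\Mb_{g,1+N}$. At $\lambda=1/N$ it is a space $X$ in which $x_1,\dots,x_N$ may coincide freely. As $\lambda$ decreases we cross one wall at a time, always with $0\notin I$.

Suppose that $\Delta_N$ has descended as far as the wall for $I$. The map $D_I\to Z\times\bp^{|I|-2}$ is a product of birational morphisms of smooth proper stacks, so it is injective on each K\"unneth component. By \eqref{tail}, the restriction of our class to $Z\times\bp^{|I|-2}$ is therefore pulled back from $Z$, and the class descends across the wall. Hence $\Delta_N$ is the pullback of a class $\bar\Delta_N$ on $X$.

\smallskip
\emph{Vanishing.} Let $\partial\subset X$ be the locus of nodal curves. A rational tail without $x_0$ is unstable in $X$, so $\partial$ is the image of the divisors of kinds (a) and (b). Take $W$ to be the disjoint union of the sources of their gluing maps. Deligne's result shows that $\bar\Delta_N|_\partial=0$, so $\bar\Delta_N$ comes from $H^*_c(X\setminus\partial)$.

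The open part $X\setminus\partial$ is a fibre bundle over $\modm_{g,1}$ with fibre $(C\setminus\{x_0\})^N$. Since $H^0_c(C\setminus\{x_0\})=0$, the K\"unneth formula and the Leray spectral sequence give $H^k_c(X\setminus\partial)=0$ for $k<N$. Thus $\Delta_N$ has no component in $H^k$ for $k<N$. By \eqref{tail}, neither does $\Delta_M$ whenever $1\leq M<N$. Fix $M$ and let $N$ grow to conclude that $\Delta_M=0$.
\end{proof}

\begin{remark}
The point $x_0$ is what makes the fibres non-compact. It cannot be dispensed with, since Theorem~\ref{kappa} fails in top degree when $n=0$ \cite{CGG}.
\end{remark}

\subsection{Pushforward of the spin classes}

\begin{proof}[Proof of Theorem~\ref{kappa}]
Write $A_{g,n}=\sum_m\frac1{m!}\pi^{(m)}_*\Omega_{g,n|m}$ and $\chi=2g-2+n$. The $m$th term has degree $\chi-\frac m2$, so the sum is finite. The pullback of a boundary divisor under $\pi^{(m)}$ is the sum of the divisors obtained by distributing the $m$ points over its components. Hence $A$ is multiplicative by \eqref{glue}.

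By \eqref{forget} we have $\pi_*\Omega_{g,n+1|m}=(\chi+m)\Omega_{g,n|m}$. If $\mathsf d$ denotes the derivation which multiplies a class by its degree, this becomes
\begin{equation}\label{hom}
\pi_*A_{g,n+1}=(3\chi-2\mathsf d)A_{g,n}.
\end{equation}
It also gives $A_{0,3}=\frac12\int\Omega_{0,3|2}=\frac12\cdot2\cdot1=1$. Restriction to a zero-dimensional stratum shows that each $A_{g,n}$ has constant term $1$.

We now choose numbers $a_j$ using genus zero, as in \cite{KMZ}, and identify them at the end. Since $\int_{\Mb_{0,j+3}}\kappa_j=1$, we can choose $a_1,a_2,\dots$ in turn so that
\[B=A\cdot\exp\Big(-\sum_{j\geq1}a_j\kappa_j\Big)\]
has integral zero over $\Mb_{0,n}$ for every $n\geq4$. Then $B_{0,n}=1$ by induction on $n$. Indeed, $B_{0,n}-1$ has integral zero and vanishes on all boundary divisors, and these divisors generate the cohomology ring \cite{Kee}.

Apply Proposition~\ref{unit} to $B$. As $\kappa_j=\pi^*\kappa_j+\psi_{n+1}^j$, we obtain
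\[A_{g,n+1}=f(\psi_{n+1})\,\pi^*A_{g,n},\qquad f(x)=\exp\sum_{j\geq1}a_jx^j=\sum_{j\geq0}f_jx^j.\]
Substitute this into \eqref{hom} and divide by $A_{g,n}$:
\[\sum_{j\geq0}f_{j+1}\kappa_j=3\chi-2\,\mathsf d\log A_{g,n}.\]
Since $\kappa_0=\chi$, it follows that $f_1=3$ and $\log A_{g,n}=-\sum_{j\geq1}f_{j+1}\kappa_j/2j$. On $\Mb_{0,j+3}$ we already know that $\log A=\sum a_i\kappa_i$, so $f_{j+1}=-2ja_j$. Hence $A_{g,n}=\exp\sum a_j\kappa_j$ in every genus.

The relations just found say that $h=1/f$ satisfies $(1+3x)h+2x^2\frac{dh}{dx}=1$. The only power series solution is $\sum(-1)^k(2k+1)!!\,x^k$.
\end{proof}

The degree one part of $A_{1,1}$ is $\Omega_{1,1|0}$, and $a_1=3$. Therefore
\begin{equation}\label{eighth}
c=3\int_{\Mb_{1,1}}\kappa_1=\frac18.
\end{equation}

\section{Higher genus}

\subsection{The KdV equations}
The Witten-Kontsevich theorem \cite{Wit,Kon} states that
\[F^{KW}=\sum_{g,n}\frac{\hbar^g}{n!}\sum_{k_1,\dots,k_n}\int_{\Mb_{g,n}}\prod_{i=1}^n\psi_i^{k_i}t_{k_i}\]
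is a solution of the equations
\begin{equation}\label{wit}
(2k+1)\,\partial_k\Phi''=\Phi'''\,\partial_{k-1}\Phi'+2\Phi''\,\partial_{k-1}\Phi''+\tfrac\hbar4\,\partial_{k-1}\Phi'''',\qquad k\geq1.
\end{equation}
Put $U_\Phi=\Phi''$ and $Q_\Phi=1+\nabla\Phi'$. Multiplying by $(2k-1)!!\,z^{-2k}$ and summing, we can write \eqref{wit} as the single equation
\[\ck_\Phi Q_\Phi=0,\qquad\ck_\Phi=(z^2-2U_\Phi)\partial_0-U_\Phi'-\tfrac\hbar4\partial_0^3.\]
We omit the subscript when $\Phi=F$.

\begin{proposition}\label{kdv}
$\ck Q=0$.
\end{proposition}

\begin{proof}
By \eqref{dim}, each coefficient of $\hbar^g\prod t_{k_i}$ in \eqref{wit} for $\Phi=F$ involves a single power of $s$. So we may set $s=1$.

Define $G$ in the same way as $F^{KW}$, for $n\geq1$, with $A_{g,n}$ inserted in the integrals. Inserting the exponential of a linear combination of kappa classes translates $t_2,t_3,\dots$ by constants \cite{KMZ,MZo}. By Theorem~\ref{kappa}, $G$ is therefore a translate of $F^{KW}$ up to an additive constant, and it satisfies \eqref{wit}.

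It remains to compare $F$ with $G$. Suppose $2g-2+n>0$, and let $\bar\psi_i=\pi^{(m)*}\psi_i$ for $i\leq n$. Then $\psi_i-\bar\psi_i=\sum_ID_{\{i\}\cup I}$, summed over non-empty sets $I$ of Ramond points, and so
\[\psi_i^k=\bar\psi_i^k+\sum_{a+b=k-1}\ \sum_I\psi_i^a\,\bar\psi_i^b\,D_{\{i\}\cup I}.\]
On $D_{\{i\}\cup I}$ the class $\psi_i$ comes from the rational tail. The class $\bar\psi_i$ and the classes at the other Neveu-Schwarz points come from the other factor, where the node replaces the $i$th point.

By \eqref{glue}, the integrals over the tails sum to $\partial_aF'|_{\hbar=t=0}$. Lemma~\ref{dil}(ii) gives $U|_{\hbar=t=0}=\frac12$, so by \eqref{twopt} this sum is $1/(2^{a+1}(a+1)!)$. Thus, after summing over $m$, we may replace $\psi_i^k$ by $\sum_{j=0}^k\bar\psi_i^{k-j}/(2^jj!)$, for one $i$ at a time.

Put $\hat t_k=\sum_{j\geq0}t_{k+j}/(2^jj!)$. We have shown that $F(t)-G(\hat t)$ consists of the terms of $F$ with $n=0$ or $(g,n)=(0,1),(0,2)$. Hence
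\[\partial_kF'=\frac1{2^{k+1}(k+1)!}+\sum_{j=0}^k\frac{(\partial_{k-j}G')(\hat t)}{2^jj!}.\]
With $\zeta=z\sqrt{1-z^{-2}}$, the binomial series gives
\[\sum_{j\geq0}\frac{(2l+2j-1)!!}{2^jj!}\,z^{-2l-2j}=\frac z\zeta\cdot\frac{(2l-1)!!}{\zeta^{2l}}.\]
It follows that $Q(z)=\frac z\zeta Q_G(\zeta)$ and $U=U_G+\frac12$. Now $z^2-2U=\zeta^2-2U_G$ and $\partial/\partial t_0=\partial/\partial\hat t_0$. So $\ck$ is the operator $\ck_G$ in the variable $\zeta$, and $\ck Q=0$.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{all}]
We repeat the proof of Theorem~\ref{disk}, keeping $\hbar$. We have $T'=-2YQ+\hbar\nabla Q$. From $Y'=-Q$ and $\ck Q=0$, the Leibniz rule gives
\[\ck(YQ)=-(z^2-2U)Q^2+\tfrac\hbar4\big(4QQ''+3(Q')^2\big).\]
Applying $\nabla$ to $\ck Q=0$, and using $\nabla U=Q'$, gives
\[\ck(\nabla Q)=2(Q')^2+QQ''.\]
Therefore
\[\ck T'=2(z^2-2U)Q^2-\hbar\big(QQ''-\tfrac12(Q')^2\big).\]
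The derivative of the right hand side is $4Q\,\ck Q=0$. For $j\geq1$, the coefficient of $z^{-2j}$ in $(\ck T')'=0$ reads
\[T_{j+1}'''=\big(2UT_j''+U'T_j'+\tfrac\hbar4T_j''''\big)'.\]
Since $T_1'=0$, Lemma~\ref{weight} and induction show that $T_j=0$ for all $j\geq2$. The theorem follows from Proposition~\ref{equiv} and \eqref{eighth}.
\end{proof}

\subsection{Calculations}
We close with a check of the normalisations. Let $\gamma=\frac12s^2+\frac18\hbar$. The equations for $T_1$ and $T_2$ give
\[F=-\gamma\log(1-t_0)+\frac{\gamma^2+\hbar\gamma}6\,\frac{t_1}{(1-t_0)^3}+\cdots,\]
where the omitted terms have degree at least two for $\deg t_k=k$. The coefficient of $t_1$ is $\frac1{24}s^4+\frac5{48}\hbar s^2+\frac3{128}\hbar^2$. Its middle term can be found independently from Theorem~\ref{kappa} and the proof of Proposition~\ref{kdv}:
\[\int_{\Mb_{1,1}}(1+3\kappa_1)(\psi_1+\tfrac12)=\tfrac1{24}+\tfrac1{16}=\tfrac5{48}.\]
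The substitution $t_1\mapsto t_1+2\pi^2$ of Lemma~\ref{dil} now gives
\[\V^{(4)}_{0,1}=\tfrac12(L^2+12\pi^2),\qquad\V^{(2)}_{1,1}=\tfrac5{48}(L^2+12\pi^2),\qquad\V^{(0)}_{2,1}=\tfrac3{256}(L^2+12\pi^2).\]
The first of these agrees with the direct computation on $\Mb_{0,5}$ in \cite{NorSup}.

\end{document}
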